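# The zero forcing number of random regular graphs to three terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a uniformly random $d$-regular graph on $n$ vertices, where $d_0\le d\le n/(\log n)^5$. We prove that asymptotically almost surely its zero forcing number is
$$Z(G)=n-\frac nd\left((2+\sqrt2)\log d-\sqrt2\log\log d+1+\sqrt2-\Theta\!\left(\frac{(\log\log d)^2}{\log d}\right)\right).$$
The leading constant answers a question of Kalinowski, Kamčev and Sudakov and confirms a prediction of Bal, Bennett, English, MacRury and Prałat. The same formula holds for $G(n,d/n)$, where only the leading term was known.

## 1. Introduction

In the zero forcing process on a graph $G$, some vertices start black and the rest start white. A black vertex with exactly one white neighbour may turn that neighbour black. The *zero forcing number* $Z(G)$ is the least size of an initial black set from which all vertices can be turned black. For a graph on $n$ vertices, write
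$$\zeta(G)=n-Z(G).$$
Let $\mathcal G_{n,d}$ be the uniformly random $d$-regular graph, with $dn$ even. Logarithms are natural, and a.a.s. means with probability tending to $1$ as $n\to\infty$.

### Previous results

For large fixed $d$, the known bounds say that a.a.s.
$$(c_1-o_d(1))\frac{n\log d}{d}\le \zeta(\mathcal G_{n,d})\le (c_2+o_d(1))\frac{n\log d}{d}.$$

- Kalinowski, Kamčev and Sudakov [9] obtained $c_1=1/4$ and $c_2=40$, and asked for the correct constant.
- Bal, Bennett, English, MacRury and Prałat [1] obtained $c_1=1/2$ and $c_2=4$. They called determining the constant a central open problem and suggested the value $2+\sqrt2$.
- Gentner and Rautenbach [6] obtained $c_1=1$ for regular graphs of girth at least five. Their bound is a sum of local terms, so it also applies to $\mathcal G_{n,d}$.

To our knowledge, the best previous constants were therefore $1$ and $4$.

For the binomial random graph, [9] proves $\zeta(G(n,d/n))=(2+\sqrt2+o(1))\frac nd\log d$ when $d\to\infty$ and $d=o(n)$, with the explicit upper bound $(2+\sqrt2)\frac nd(\log d+\log\log d)$. The constant $2+\sqrt2$ appeared earlier in work of Izhakian, Janson and Rhodes [7] on triangular submatrices of dense random matrices.

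### The new result

Throughout, put
$$L=\log d,\qquad \lambda=\log\log d,\qquad \kappa=(2+\sqrt2)L-\sqrt2\,\lambda+1+\sqrt2 .$$

**Theorem 1.** *There is an absolute constant $d_0$ with the following property. Let $d=d(n)$ satisfy $d_0\le d\le n/(\log n)^5$, and let $G$ be either $\mathcal G_{n,d}$ or $G(n,d/n)$. Then a.a.s.*
$$\kappa-75\frac{\lambda^2}{L}\ \le\ \frac dn\bigl(n-Z(G)\bigr)\ \le\ \kappa-\frac{\lambda^2}{L}.$$

Thus $c_1=c_2=2+\sqrt2$. In both models, the theorem also gives the next two terms and the order and sign of the remainder. It covers fixed and growing degrees. We do not compute $d_0$, and we do not improve the numerical bounds of [1] for small $d$.

### Method

As in [9], we study a triangular pattern of edges and non-edges with its two corners removed. The difficulty at this precision is that one set of forces admits exponentially many orders, so counting orders gives the wrong lower-order terms. We count a forest of dependencies between forces instead.

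Section 3 uses this forest for a first moment bound. Section 4 matches that bound using forests with thin layers. There we combine a second moment estimate with concentration, following Frieze [5]. Small overlaps are counted much as for induced forests in [3], while nearly complete overlaps need a separate argument.

Section 5 transfers the result to regular graphs by sequential exposure and switchings, in the spirit of [10, 4]. Since $\zeta$ is not monotone, a sandwich theorem does not apply directly. We need a coupling in which the differences between the two graphs are well spread.

## 2. Preliminaries

Put $p=d/n$ and $U=1/p$. Implied constants are absolute, and inequalities are asserted for $d_0$ sufficiently large. The range of $d$ gives
$$U\ge L^4\log n\ge L^5. \tag{1}$$

A *forcing sequence* of length $K$ is a sequence of ordered pairs of vertices $(s_1,t_1),\dots,(s_K,t_K)$ such that every $s_it_i$ is an edge and $t_j\notin N[s_i]$ whenever $i<j$. Here $N[\cdot]$ is the closed neighbourhood. We call $\{s_i,t_j\}$, for $i\le j$, its *required pairs*. They are *required edges* if $i=j$ and *required non-edges* otherwise. Part (a) of the next lemma is known [2, 1].

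**Lemma 2.**

(a) *$\zeta(G)$ is the maximum length of a forcing sequence in $G$.*

(b) *In a forcing sequence, the $s_i$ are distinct, the $t_i$ are distinct, and the required pairs are distinct.*

(c) *If $G'$ differs from $G$ on at most $x$ required pairs of a forcing sequence of length $K$ in $G$, then $\zeta(G')\ge K-x$.*

*Proof.* (a) A chronological list of forces is a forcing sequence. Conversely, if exactly $t_1,\dots,t_K$ start white, then $s_1,\dots,s_K$ force them in order.

(b) For $i<j$ we have $t_j\notin N[s_i]$, whereas $t_i\in N[s_i]$ and $t_j\in N[s_j]$. So $t_i\ne t_j$ and $s_i\ne s_j$. If the required pairs with indices $(i,j)\ne(i',j')$ coincide, then $s_i=t_{j'}$ and $s_{i'}=t_j$. This gives the contradiction $j'<i\le j<i'\le j'$.

(c) Delete one term of the sequence for each changed pair. ∎

Changing the edges at one vertex changes $\zeta$ by at most $2$. For an integer $x$, the event $\zeta\ge x$ is certified by the edges and non-edges among at most $2x$ vertices. Talagrand's inequality [8, Theorem 2.29], applied to vertex exposure in $G(n,p)$, therefore gives
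$$\mathbb P(\zeta\le x-t)\,\mathbb P(\zeta\ge x)\le \exp\bigl(-t^2/(32x)\bigr)\qquad(x\in\mathbb N,\ t\ge0). \tag{2}$$

Both moment calculations involve the function
$$\Phi(a,r)=2a(L+1-\log a)+r(2L+1)-a^2-2ar-\tfrac12r^2 .$$

**Lemma 3.** *If $a=L+O(\lambda)$ and $k:=2a+r=\kappa+O(1)$, then*
$$\Phi(a,r)=\sqrt2\,L(\kappa-k)+(a-L-\lambda)^2-2\lambda^2+O(\lambda).$$

*Proof.* We have $\Phi=\bigl[k(2L+1)-k^2/2\bigr]+\bigl[a^2-2aL-2a\log a\bigr]$. Write $a=L+x$ and $k=(2+\sqrt2)L+y$, so that $y=-\sqrt2\lambda+O(1)$. The two brackets equal, respectively,
$$L^2-\sqrt2Ly+(2+\sqrt2)L-\lambda^2+O(\lambda)\quad\text{and}\quad x^2-L^2-2L\lambda-2x\lambda+O(\lambda).$$
Add them and use $\sqrt2L(\kappa-k)=-2L\lambda+(2+\sqrt2)L-\sqrt2Ly$. ∎

Sections 3 and 4 prove the following statement, which implies Theorem 1 for $G(n,p)$.

**Proposition 4.** *With probability at least $1-2/n$,*
$$(\kappa-71\lambda^2/L)\,U\le\zeta(G(n,p))\le(\kappa-1.1\lambda^2/L)\,U .$$

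## 3. The upper bound in Proposition 4

Let
$$A=\lceil (L+\lambda)U\rceil,\qquad K=\lceil(\kappa-1.1\lambda^2/L)U\rceil,\qquad R=K-2A,$$
and put $a=pA$ and $r=pR$.

A *certificate* consists of two sets $S_0,T_0$ of $A$ vertices each, vertices $s_i,t_i$ for $i\in[R]$, and a rooted forest on $[R]$ with parent map $\pi$. Order $[R]$ by depth in the forest, breaking ties by label, and call this order $\prec$. The certificate lists the following pairs:

- as edges, $s_it_i$ for all $i$, and $s_jt_{\pi(j)}$ for every non-root $j$ with $s_j\ne t_{\pi(j)}$;
- as non-edges, the pairs in $S_0\times T_0$, $S_0\times\{t_1,\dots,t_R\}$ and $\{s_1,\dots,s_R\}\times T_0$, and the pairs $s_it_j$ with $i\prec j$.

We require that all listed pairs be distinct two-element sets. The certificate *holds* if each pair has the listed status in $G$.

**Lemma 5.** *If $\zeta(G)\ge K$, then at least $R!$ certificates hold.*

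*Proof.* Take a forcing sequence of length $K$. Let $S_0$ consist of its first $A$ vertices $s_i$, and let $T_0$ consist of its last $A$ vertices $t_i$. For distinct indices $i,j$ among the middle $R$, write $i\to j$ if $t_i\in N[s_j]$. This implies $i<j$, so the resulting digraph is acyclic.

Let $h(j)$ be the length of a longest directed path ending at $j$. If $h(j)>0$, choose a parent $\pi(j)\to j$ with $h(\pi(j))=h(j)-1$, preferring one with $t_{\pi(j)}=s_j$ if there is one. This defines a rooted forest with depth function $h$.

Label the middle terms by $[R]$ in any of the $R!$ ways. If $i\prec j$, then $h(i)\le h(j)$, so $j\not\to i$. Reordering the middle terms by $\prec$ therefore gives another forcing sequence. By Lemma 2(b), the listed non-edges and the edges $s_it_i$ are distinct, and they have the right status. The listed pairs $s_jt_{\pi(j)}$ are edges, so it remains to check that they create no repetitions.

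Suppose $\{s_j,t_{\pi(j)}\}=\{s_i,t_i\}$. Since $j\neq\pi(j)$, we must have $s_i=t_{\pi(j)}$ and $t_i=s_j$. Then $\pi(j)\to i\to j$, contradicting $h(j)=h(\pi(j))+1$.

Suppose two listed edges $\{s_j,t_{\pi(j)}\}$ and $\{s_{j'},t_{\pi(j')}\}$ coincide, with $j\ne j'$. Then $s_j=t_{\pi(j')}$ and $s_{j'}=t_{\pi(j)}$. Hence $\pi(j')\to j$ and $\pi(j)\to j'$, which gives $h(j)=h(j')$. So $\pi(j')$ was a preferred choice of parent for $j$. Thus $t_{\pi(j)}=s_j$, and that pair was not listed, a contradiction.

Different labellings give different certificates. ∎

Fix the forest, and sum $p^{\#\text{listed edges}}$ over the choices of the pairs $(s_j,t_j)$ in the order $\prec$. A root contributes at most $n\cdot np=nd$. A non-root contributes at most $(1+np)np=(d+1)d$, where the $1$ accounts for the choice $s_j=t_{\pi(j)}$.

By Cayley's formula, there are $\binom{R-1}{c-1}R^{R-c}$ rooted forests on $[R]$ with $c$ roots. The total over all forests is thus at most
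$$d^R\sum_{c=1}^R\binom{R-1}{c-1}n^c\bigl(R(d+1)\bigr)^{R-c}\le d^R\bigl(n+R(d+1)\bigr)^R .$$
Using Lemma 5, $R!\ge(R/e)^R$ and $n/R=d/r$, we obtain
$$\mathbb P(\zeta\ge K)\le\binom nA^2\Bigl[ed^2\Bigl(1+\frac1d+\frac1r\Bigr)\Bigr]^R(1-p)^{A^2+2AR+\binom R2}\le e^{(\Phi(a,r)+3)U}.$$
Lemma 3 gives $\Phi(a,r)=(1.1\sqrt2-2)\lambda^2+O(\lambda)\le-4$. Hence $\mathbb P(\zeta\ge K)\le e^{-U}\le1/n$.

## 4. The lower bound in Proposition 4

### 4.1 Templates

We now reset the parameters. Let
$$A=\lceil(L-2\lambda)U\rceil,\qquad B=\lceil U/L\rceil,$$
and let $m$ be least such that $2A+mB\ge(\kappa-70\lambda^2/L)U$. Put
$$R=mB,\qquad K=2A+R,\qquad v=2A+2R.$$
Then
$$m\le 2L^2,\qquad pR\le2L,\qquad pK\le3.5L,\qquad pv\le5L .$$
Set aside a set $V_1$ of $\lceil n/L\rceil$ vertices, and let $V_0$ be its complement.

A *template* $W$ consists of:

- disjoint subsets $S_0,\dots,S_m,T_1,\dots,T_{m+1}$ of $V_0$, where $|S_0|=|T_{m+1}|=A$ and all the other sets have size $B$;
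- for $1\le i\le m$, a perfect matching between $S_i$ and $T_i$, whose edges we call *rungs*;
- for $2\le i\le m$, a map $\pi:S_i\to T_{i-1}$ whose fibres have size at most $\lceil L\rceil$.

Its *sides* are $S=\bigcup S_i$ and $T=\bigcup T_j$. Let $F$ be the graph on $S\cup T$ formed by the rungs and the pairs $s\pi(s)$. In the order $S_1,T_1,S_2,T_2,\dots$, each vertex has at most one earlier neighbour, so $F$ is a forest. It has $v$ vertices, $2R-B$ edges and maximum degree at most $2L$.

The *prescribed pairs* of $W$ are those in $S_i\times T_j$ with $j\ge i-1$. The template *occurs* if the prescribed pairs that are edges of $G$ are exactly the edges of $F$. Let $X$ be the number of templates that occur. Write $G[S,T]$ for the bipartite graph of edges between $S$ and $T$.

**Lemma 6.** *At most one template with given sides $(S,T)$ occurs.*

*Proof.* The sets $S_0$ and $T_{m+1}$ are the isolated vertices of $G[S,T]$ on the two sides. Suppose $S_j$ and $T_j$ are known for $j<i$, and delete them. Then $S_i$ is the set of remaining vertices of $S$ of degree one, and $T_i$ is its neighbourhood. Once all the sets are known, $G$ determines $F$. ∎

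**Lemma 7.** $\mathbb EX\ge\exp(100\lambda^2U)$.

*Proof.* When we choose a map $S_i\to T_{i-1}$ one value at a time, at most $B/L$ fibres are full at any step. So there are at least $(B(1-1/L))^B$ admissible maps. A template has at most $A^2+2AR+R^2/2+2RB$ prescribed pairs. Therefore
$$\mathbb EX\ge\frac{(n(1-2/L))^v}{A!^2\,B!^m}\,\bigl(B(1-1/L)\bigr)^{R-B}\,p^{2R-B}(1-p)^{A^2+2AR+R^2/2+2RB}.$$
By (1), the quantities $v/L$, $m\log n$, $pRB$ and $p^2v^2$ are all $O(U)$. Stirling's formula and $pB\le1$ now give
$$\mathbb EX\ge(en/A)^{2A}(ed^2)^R\,e^{-p(A^2+2AR+R^2/2)-O(U)}=e^{(\Phi(pA,pR)-O(1))U}.$$
By Lemma 3, $\Phi(pA,pR)=(70\sqrt2+7)\lambda^2+O(\lambda)$, and $70\sqrt2+7>105$. ∎

### 4.2 The second moment

Fix a template $W$ with sides $(S,T)$. For disjoint sets $S',T'$, put
$$J^+=(S\cap S')\cup(T\cap T'),\qquad J^-=(S\cap T')\cup(T\cap S').$$
An unordered pair that joins $S$ to $T$ and also joins $S'$ to $T'$ lies inside $J^+$ or inside $J^-$. At most $|J^+|^2/4$ such pairs lie inside $J^+$, and at most $|J^-|^2/4$ lie inside $J^-$.

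Call a template $W'$ with sides $(S',T')$ *far* if $|J^+|,|J^-|\le K$, and *close* otherwise. In probabilities, we identify a template with the event that it occurs.

**Lemma 8.** $\displaystyle\sum_{W'\text{ far}}\mathbb P(W'\mid W)\le e^{U/L^4}\,\mathbb EX$.

*Proof.* Let $F'$ be the forest of a far template $W'$, and let $j=|J^+|+|J^-|$ be the number of vertices it shares with $F$. At most $Kj/4$ pairs are prescribed by both templates, and $(1-p)^{-K/4}\le d^{0.9}$. Thus
$$\mathbb P(W'\mid W)\le\mathbb P(W')\,p^{-|E(F)\cap E(F')|}\,d^{0.9j}.$$
All templates have the same probability of occurring. The sum in the lemma, divided by $\mathbb EX$, is therefore at most
$$\sum_{\Gamma\subseteq F}\mathbb P(\Gamma\subseteq F')\,p^{-|E(\Gamma)|}\,d^{0.9|V(\Gamma)|}. \tag{3}$$
Here $F'$ is the forest of a uniformly random template, and $\Gamma$ ranges over all subgraphs of $F$, including the one with no vertices.

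Suppose $\Gamma$ has $j$ vertices and $c$ components, and hence $j-c$ edges. It has at most $v^c(2L)^j$ embeddings into the forest of any template. The law of $F'$ is invariant under permutations of $V_0$, and $|V_0|-v\ge n/2$. Hence
$$\mathbb P(\Gamma\subseteq F')\le v^c(2L)^j(2/n)^j.$$
The corresponding term of (3) is at most $(pv)^c(4Ld^{-0.1})^j$, a bound that is multiplicative over components.

A subtree of $F$ with $j$ vertices is determined by a depth-first walk around it, so there are at most $v(2L)^{2j}$ such subtrees. Consequently (3) is at most
$$\prod_{\text{subtrees }\tau\subseteq F}\Bigl(1+pv\,(4Ld^{-0.1})^{|V(\tau)|}\Bigr)\le\exp\Bigl(pv^2\sum_{j\ge1}(16L^3d^{-0.1})^j\Bigr)\le e^{U/L^4},$$
since $pv^2\le25L^2U$. ∎

For close templates we count only their sides, which Lemma 6 allows.

**Lemma 9.** $\displaystyle\sum_{W'\text{ close}}\mathbb P(W'\mid W)\le\exp(100\lambda^2U)$.

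*Proof.* Condition on $W$ throughout. Call a pair $(S',T')$ of disjoint sets of size $A+R$ *triangular* if there are distinct $s_1,\dots,s_R\in S'$ and distinct $t_1,\dots,t_R\in T'$ such that

- $s_it_j$ is a non-edge whenever $i<j$, and
- the other $2A$ vertices of $S'\cup T'$ are isolated in $G[S',T']$.

The sides of an occurring template are triangular, as we see by listing its rungs layer by layer. Reversing the order shows that $(S',T')$ is triangular if and only if $(T',S')$ is. By Lemma 6, the number of close templates that occur is at most twice the number of triangular pairs with $|J^+|>K$.

Fix $(S',T')$ with $|J^+|=v-\ell$, where $0\le\ell<v-K=R$. Put
$$D=(S'\cup T')\setminus J^+,\qquad y=|J^-|,\qquad h=\lfloor\ell/4\rfloor .$$
Then $|D|=\ell$ and $J^-=D\cap(S\cup T)$.

If $(S',T')$ is triangular, cut $[R]$ into consecutive intervals of lengths $h$, $R-2h$ and $h$. This gives partitions
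$$S'=S'_0\cup S'_1\cup S'_2\cup S'_3,\qquad T'=T'_1\cup T'_2\cup T'_3\cup T'_4,$$
where $S'_0\cup T'_4$ consists of the $2A$ unindexed vertices. Call the pairs in $S'_i\times T'_j$ with $i<j$ *forbidden*. They are all non-edges. We take a union bound over the partitions.

*Step 1: the number of partitions.* Suppose a vertex of $(S'_0\cup T'_4)\cap J^+$ lies on a rung of $W$. The other end of that rung is outside $J^+$, since otherwise the rung would be an edge of $G[S',T']$. Hence $S'_0\cup T'_4$ is contained in
$$S_0\cup T_{m+1}\cup D\cup\{\text{rung partners of vertices of }(S\cup T)\setminus J^+\}.$$
This set depends only on $W,S',T'$, and its size is at most $2A+2\ell\le v$. The number of partitions we must consider is therefore at most
$$\binom{2A+2\ell}{2\ell}\binom Rh^4\le(5L)^{3\ell}e^{5U}.$$
Here and below we use the inequality
$$x^j/j!=(px)^j\,U^j/j!\le(px)^je^U. \tag{4}$$

*Step 2: the probability for one partition.* We bound from below the number of forbidden pairs meeting $D$. Index the vertices compatibly with the partition, and let $\ell_1=|D\cap S'|$ and $\ell_2=|D\cap T'|$. The graph of forbidden pairs has nested neighbourhoods on each side. So, for given $\ell_1$ and $\ell_2$, the number of forbidden pairs avoiding $D$ is largest when
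$$D=\{s_{R-\ell_1+1},\dots,s_R\}\cup\{t_1,\dots,t_{\ell_2}\}.$$
This set contains no forbidden pair, because $\ell_1+\ell_2<R$. Each of its vertices lies in at least $A$ forbidden pairs, and all but at most $2h$ of them lie in at least $A+h$. Thus every $D$ meets at least
$$A\ell+h(\ell-2h)\ge(A-\tfrac12)\ell+\ell^2/8$$
forbidden pairs.

Among the forbidden pairs meeting $D$, those prescribed by $W$ lie inside $J^-$, so there are at most $y^2/4\le y\ell/4$ of them. The others are independent of the conditioning. Since $e^{-p(A-1/2)}\le2L^2/d$, Steps 1 and 2 give
$$\mathbb P\bigl((S',T')\text{ is triangular}\mid W\bigr)\le e^{5U}(5L)^{3\ell}\,(2L^2/d)^\ell\, e^{-p\ell^2/8+py\ell/4}.$$

*Step 3: summation.* There are at most $2^\ell\binom v\ell\binom vy\binom n{\ell-y}$ pairs $(S',T')$ with given $\ell$ and $y$. We have $ve^{p\ell/4}\le5LU\sqrt d\le n$. Hence, by (4),
$$\sum_{y}\binom vy\binom n{\ell-y}e^{py\ell/4}\le\frac{(n+ve^{p\ell/4})^\ell}{\ell!}\le(2d)^\ell e^U,\qquad \binom v\ell\le(5L)^\ell e^U.$$
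The conditional expected number of triangular pairs with a given $\ell$ is therefore at most
$$e^{7U}(5000L^6)^\ell e^{-p\ell^2/8}\le\exp\bigl(7U+7\lambda\ell-p\ell^2/8\bigr)\le\exp\bigl((7+98\lambda^2)U\bigr).$$
Summing over $\ell$ and doubling costs a factor of at most $2R\le e^U$. ∎

Lemmas 7–9 give $\mathbb EX^2\le(e^{U/L^4}+1)(\mathbb EX)^2$. By the Cauchy–Schwarz inequality,
$$\mathbb P(X>0)\ge\tfrac12e^{-U/L^4}. \tag{5}$$

### 4.3 From a template to a forcing sequence

Expose $G[V_0]$. Suppose that $X>0$, and choose an occurring template. A *private neighbour* of $u\in S_0$ is a vertex $u'\in V_1$ whose only neighbour in $S_0$ is $u$. Define private neighbours for $T_{m+1}$ in the same way.

Since $(1-p)^{A-1}\ge L^2/(2d)$, a given $u\in S_0\cup T_{m+1}$ has no private neighbour with probability at most
$$\exp\bigl(-|V_1|\,pL^2/(2d)\bigr)\le d^{-1/2}.$$
By Markov's inequality, with probability at least $1/2$ there are at most $4Ad^{-1/2}\le U/L$ such vertices. Discard them, and choose a private neighbour $u'$ for each remaining $u$.

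List first the pairs $(u,u')$ with $u\in S_0$. Then list the rungs layer by layer, oriented from $S$ to $T$. Finally list the pairs $(u',u)$ with $u\in T_{m+1}$.

This is a forcing sequence. For two terms both in the first group, or both in the last, the condition follows from privateness. For any other two terms, the required non-edge is a prescribed non-edge of the template. By (5),
$$\mathbb P(\zeta\ge K-U/L)\ge\tfrac14e^{-U/L^4}.$$

Apply (2) with $x=\lceil K-U/L\rceil\le4LU$ and $t=U/L$. Using (1), we get
$$\mathbb P(\zeta\le K-2U/L)\le4\exp\Bigl(\frac U{L^4}-\frac U{128L^3}\Bigr)\le e^{-U/L^4}\le\frac1n .$$
Since $K-2U/L\ge(\kappa-71\lambda^2/L)U$, this completes the proof of Proposition 4. ∎

## 5. Transfer to random regular graphs

In this section $G\sim\mathcal G_{n,d}$ and $\varepsilon=L^{-4}$. We identify graphs with their edge sets and write $x_+=\max(x,0)$. Recall that $p\le L^{-5}$.

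### 5.1 Conditional edge probabilities

**Lemma 10.** *Fix a pair of vertices $e$ and a number $\rho\in[\varepsilon,1]$. Let $P$ contain $e$, and let it contain each other pair independently with probability $\rho$, independently of $G$. Put $q=\mathbb P(e\in G\mid P,\,G\setminus P)$. Then*
$$\mathbb E\,\bigl(|q-p|-\varepsilon p\bigr)_+\le p\,d^{-3}.$$

*Proof.* Write $e=uw$. A *switching* is a tuple $(x_1,x_2,x_3,x_4)$ such that $u,w,x_1,\dots,x_4$ are distinct and the six pairs of the cycle $uwx_1x_2x_3x_4u$ are alternately edges and non-edges. Reversing the status of these six pairs preserves all degrees and changes the status of $e$. The same tuple is a switching of the new graph.

We first count switchings in an arbitrary $d$-regular graph.

- If $e$ is an edge, choose ordered edges $x_1x_2$ and $x_3x_4$, in $M=d^2n^2$ ways. Only $O(d^3n)$ choices have a repeated vertex or an unwanted edge.
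- If $e$ is a non-edge, choose $x_1\in N(w)$, $x_4\in N(u)$ and an ordered edge $x_2x_3$, in $M=d^3n$ ways. Only $O(d^4+d^2n)$ choices fail.

In both cases the number of switchings lies between $(1-O(L^{-5}))M$ and $M$. Each pair other than $e$ lies on $O(d^2n)$ of their cycles.

Let $\sigma$ be the number of switchings of $G$ whose six pairs all lie in $P$, divided by $\rho^5M$. Then $\mathbb E(\sigma\mid G)=1-O(L^{-5})$ and $0\le\sigma\le L^{20}$.

For fixed $G$, changing whether a pair $f\neq e$ belongs to $P$ changes $\sigma$ by at most some $c_f$, where $\max_f c_f=O(\rho^{-5}/d)$ and $\sum_fc_f\le5\rho^{-5}$. So $\sum_f c_f^2=O(L^{40}/d)$. Put $\psi=(|\sigma-1|-\varepsilon/10)_+$. The bounded differences inequality gives, for every $G$,
$$\mathbb E(\psi\mid G)\le2L^{20}\exp\bigl(-\Omega(d/L^{48})\bigr)\le d^{-4}. \tag{6}$$

Let $\mathcal F$ be the $\sigma$-field generated by $P$ and $G\setminus P$. Given $\mathcal F$, the graph $G$ is uniform among the $d$-regular graphs with the given edges outside $P$. Double counting the switchings inside $P$ gives
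$$\mathbb E(\sigma\mathbf 1_{e\in G}\mid\mathcal F)=p\,\mathbb E(\sigma\mathbf 1_{e\notin G}\mid\mathcal F).$$
With $\Psi=\mathbb E\bigl(\psi\,(\mathbf 1_{e\in G}+p)\mid\mathcal F\bigr)$, it follows that
$$|q-p(1-q)|\le\tfrac{\varepsilon}{10}(q+p)+\Psi .$$
As $p\le\varepsilon/10$, this gives $|q-p|\le\frac\varepsilon5(|q-p|+2p)+\Psi$, and hence $|q-p|\le\varepsilon p+2\Psi$. Finally, $\mathbb P(e\in G)=d/(n-1)\le2p$, so (6) gives $2\,\mathbb E\Psi\le6pd^{-4}\le pd^{-3}$. ∎

### 5.2 The coupling

Put $\bar\zeta=\min(\zeta,\lfloor4LU\rfloor)$.

**Lemma 11.** *There is a coupling of $G\sim\mathcal G_{n,d}$ and $H\sim G(n,(1-\varepsilon)^2p)$ such that*
$$\mathbb E\,|\bar\zeta(G)-\bar\zeta(H)|=O(U/L^2).$$

*Proof.* Give each pair $e$ a *time* $\tau_e$ and a *mark* $\xi_e$, all independent and uniform on $[0,1]$. Process the pairs in increasing order of time. When $e$ is reached, let $q_e$ be the proportion of graphs containing $e$ among the $d$-regular graphs consistent with the earlier decisions. Put $e$ in $G$ if and only if $\xi_e\le q_e$. Then $G\sim\mathcal G_{n,d}$, and $G$ is independent of the times.

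Call $e$ *early* if $\tau_e\le1-\varepsilon$, and *late* otherwise. Define
$$H=\{e\text{ early}:\xi_e\le(1-\varepsilon)p\},\qquad H^+=\{e\text{ early}:\xi_e\le(1+\varepsilon)p\}.$$
Then $H$ has the stated law.

Call an early pair *bad* if it lies in $H\setminus G$ or in $G\setminus H^+$. Given $\tau_e=1-\rho$ with $\rho\ge\varepsilon$, Lemma 10 applies to $q_e$, with $P$ the set of pairs still undecided when $e$ is reached. The mark $\xi_e$ is independent of $(\tau_e,q_e)$, so $e$ is bad with probability at most $pd^{-3}$. The expected number of bad pairs is thus at most $\binom n2pd^{-3}\le U/d$.

*From $H$ to $G$.* Choose a forcing sequence of length $\bar\zeta(H)$ in $H$, as a function of $H$. Let $Q$ be its set of required non-edges, so that $|Q|\le8L^2U^2$. A required pair with a different status in $G$ is bad, or lies in $Q\cap H^+$, or is a late edge of $G$ in $Q$.

Given $H$, each non-edge of $H$ lies in $H^+$ with probability at most $4\varepsilon p$, and is late with probability at most $2\varepsilon$. In particular, $\mathbb E|Q\cap H^+|\le4\varepsilon p\,\mathbb E|Q|$.

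For a late pair $e$, let $q_e^*$ be the conditional probability that $e\in G$, given all times and all early marks. These data determine $Q$. Given them, $G$ is uniform among the $d$-regular graphs consistent with the early decisions. So Lemma 10 applies to $q_e^*$, with $P$ the set of late pairs and $\rho=\varepsilon$. Since $q_e^*\le2p+(|q_e^*-p|-\varepsilon p)_+$, the expected number of late edges of $G$ in $Q$ is at most
$$2p\cdot2\varepsilon\,\mathbb E|Q|+\binom n2pd^{-3}.$$
By Lemma 2(c),
$$\mathbb E\bigl(\bar\zeta(H)-\bar\zeta(G)\bigr)_+=O(\varepsilon pL^2U^2+U/d)=O(U/L^2).$$

*From $G$ to $H$.* Choose a forcing sequence of length $\bar\zeta(G)$ in $G$, as a function of $G$. A required pair with a different status in $H$ is either bad, or is a required edge that is late or lies in $H^+\setminus H$.

Given $G$, each edge is late with probability $\varepsilon$. Given $G$ and the times, $q_e$ is determined, and the mark of an edge $e\in G$ is uniform on $[0,q_e]$. It therefore lies in $((1-\varepsilon)p,(1+\varepsilon)p]$ with probability at most $2\varepsilon/(1-\varepsilon)$. There are at most $4LU$ required edges. By Lemma 2(c),
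$$\mathbb E\bigl(\bar\zeta(G)-\bar\zeta(H)\bigr)_+=O(\varepsilon LU+U/d)=O(U/L^2).\qquad∎$$

### 5.3 Proof of Theorem 1 for $\mathcal G_{n,d}$

Apply Proposition 4 to $H$. Replacing $d$ by $(1-\varepsilon)^2d$ changes each of its bounds by $O(\varepsilon LU)$. By Lemma 11 and Markov's inequality, $|\bar\zeta(G)-\bar\zeta(H)|\le U/L$ with probability $1-O(1/L)$. Hence, with probability $1-O(1/L)$,
$$(\kappa-72\lambda^2/L)\,U\le\zeta(G)\le(\kappa-1.05\lambda^2/L)\,U. \tag{7}$$
We could drop the truncation here because the upper bounds involved are smaller than $\lfloor4LU\rfloor$.

By passing to subsequences, we may assume that either $d\to\infty$ or $d$ is constant. In the first case, (7) holds a.a.s. and we are done.

For constant $d$ we use two standard facts about the pairing model [11, Section 2 and Theorem 2.19].

- The random pairing is simple with probability bounded away from zero, and conditioned on this event it gives $\mathcal G_{n,d}$.
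- If a function $Y$ of the pairing changes by at most $c$ whenever two pairs are re-paired, then $\mathbb P(|Y-\mathbb EY|\ge t)\le2\exp(-t^2/(c^2dn))$.

Let $Y$ be the value of $\zeta$ on the underlying simple graph of the pairing. By Lemma 2(c), we may take $c=4$. It follows that a.a.s. $|\zeta(G)-\mathbb EY|\le n^{2/3}$.

Since (7) has probability at least $1/2$, for large $n$ the number $\mathbb EY$ lies within $n^{2/3}$ of the interval in (7). Therefore $\zeta(G)$ a.a.s. lies within $2n^{2/3}$ of that interval. As $d$ is constant, $U\lambda^2/L$ is linear in $n$, and the bounds of Theorem 1 follow. ∎
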